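# NECESSARY AND SUFFICIENT CONDITIONS FOR CHAOS ANTI-SYNCHRONIZATION IN MULTIPLE TIME DELAY POWER SYSTEMS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine when two uni-directionally coupled power systems with any number of delays and mismatched parameters can be anti-synchronized. If the drive is chaotic, a correlation coefficient of −1 along a single trajectory forces the two equations to match term by term. This yields the complete list of anti-synchronization regimes and a sharp inverse-square law for the correlation lost through mismatch.

## 1 Introduction

Synchronization regimes of time delay systems are usually found by substitution: one proposes a relation between drive and response and picks parameters that make it invariant. This gives sufficient conditions only. Two systems might also synchronize on a chaotic attractor, which is a very thin subset of their infinite-dimensional phase space, without any identity between their equations.

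For two single-machine-infinite-bus (SMIB) systems with two delayed feedbacks, Shahverdiev [1] obtained by substitution one condition for anti-synchronization under linear coupling and two under nonlinear coupling. That paper reports high correlation when the coupling delay differs from the feedback delays, and postpones the study of parameter mismatch. Lagged regimes were derived in the same way for Ikeda systems [2]. Related work gives sufficient conditions for convergence [3,4] or upper bounds on the error under mismatch [5].

Necessity depends on whether the nonlinear terms are linearly independent along the drive trajectory. Such independence is a standard hypothesis in parameter identification [6], and identification can fail even on chaotic orbits [7]. The closest rigorous result that we know of is due to Shumaylov et al. [8]. They show that an analytic ordinary differential equation in $\mathbb R^d$ is determined by one trajectory if its chaotic attractor has dimension greater than $d-1$. That criterion does not apply in an infinite-dimensional phase space.

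Here we prove the required independence for the SMIB system, for all delays and frequencies at once, from positive entropy alone. As a consequence, the conditions of [1] are replaced by necessary and sufficient ones, valid for any number of delays and for mismatch in every parameter.

Section 2 defines chaos and anti-synchronization and outlines the approach. Section 3 derives the conditions for linear and nonlinear coupling. Section 4 examines the hypotheses and the examples of [1], and Section 5 concludes.

## 2 Chaos, Correlation and Anti-Synchronization

Let $x$ and $y$ be the rotor angles of drive and response, so that $\dot x,\dot y$ are the variables $x_2,y_2$ of [1]. As there, anti-synchronization with lag $\sigma$ is measured by

$$C(\sigma)=\frac{\langle\dot x(t)\dot y(t+\sigma)\rangle-\langle\dot x\rangle\langle\dot y\rangle}{\sqrt{\operatorname{Var}\dot x\,\operatorname{Var}\dot y}},\tag{1}$$

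and it is perfect when $C(\sigma)=-1$. Averages are taken over $[0,T_n]$ along any sequence $T_n\to\infty$ for which they converge and both variances are positive.

Give $C(\mathbb R)$ the topology of locally uniform convergence, and extend $\dot x$ to negative times by a constant. The *hull* of a function is the closure of its time translates. Let $\Lambda$ be the set of functions each of whose neighborhoods contains $\dot x(t+\cdot)$ for a set of times $t\ge0$ of positive lower density. When the trajectory has an invariant statistical distribution, $\Lambda$ is its support. We call $x$ **chaotic** if the unit time shift has positive topological entropy on $\Lambda$.

In that case $\Lambda$ carries an ergodic measure of positive entropy, by the variational principle. We fix a typical point $v^*\in\Lambda$ of this measure; its hull has positive entropy. Since $v^*$ is not constant and its neighborhoods are visited with positive lower density, $\operatorname{Var}\dot x$ has a positive lower bound independent of the sequence $T_n$.

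The approach is as follows. Anti-synchronization without matching would make the drive satisfy a second equation besides its own. That equation limits the growth of complex solutions, which in turn prevents real solutions from separating exponentially.

## 3 Conditions for Chaos Anti-Synchronization in Multiple Time Delay Power Systems

### 3.1 The model and the matching conditions

Consider the drive and the response

$$\ddot x+c\dot x+\beta\sin x=g(t)+\sum_{j=1}^{m}k_j\sin\big(R_jx(t-\tau_j)\big),\tag{2}$$

$$\ddot y+\tilde c\dot y+\tilde\beta\sin y=\tilde g(t)+\sum_{j=1}^{\tilde m}\tilde k_j\sin\big(\tilde R_jy(t-\tilde\tau_j)\big)+U,\tag{3}$$

where $g=f\sin(\omega t+\phi)$, $\tilde g=\tilde f\sin(\tilde\omega t+\tilde\phi)$, and the coupling is

$$U=-K(\dot x+\dot y)+\sum_l\kappa_l\sin\big(S_lx(t-\rho_l)\big).\tag{4}$$

The gains $k_j,\tilde k_j,\kappa_l$ and the phases are real, $K\ge0$, and all other constants are positive. The pairs $(S_l,\rho_l)$ are distinct, and $K,\kappa_l$ are not all zero. A trajectory means a solution for all sufficiently large $t$.

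We make two restrictions, neither of which affects the systems of [1].

- If $K\ne0$, the lag is $\sigma=0$. If $K=0$, it is any real number.
- If $\tilde c\ne c$, the coupling does not contain the particular term $\frac12\beta\sin x(t-\sigma)$.

Group the terms by their delays:

$$F_0(z)=-\beta\sin z,\qquad F_s(z)=\sum_{\tau_j=s}k_j\sin R_jz\quad(s\neq0),\qquad H_s(z)=\sum_{\rho_l=s}\kappa_l\sin S_lz,$$

and define $\tilde F_s$ in the same way as $F_s$. Put $\lambda=\tilde f/f$. With $\|\cdot\|$ the supremum norm on $\mathbb R$, the mismatch at angle offset $\delta$ is

$$D(\delta)=|K-\lambda(\tilde c+K-c)|+\|\tilde g(\cdot+\sigma)+\lambda g\|+\sum_s\|\tilde F_s(\delta-\lambda\,\cdot)+H_{s+\sigma}+\lambda F_s\|.\tag{5}$$

**Theorem 1.** *Let $x$ be a chaotic trajectory of Eq.(2).*

*(i) If $D(\delta)=0$, then $y(t+\sigma)=\delta-\lambda x(t)$ defines a response trajectory with $C(\sigma)=-1$.*

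*(ii) If $\inf_\delta D(\delta)>0$, there is $\varepsilon>0$ such that $C(\sigma)\ge-1+\varepsilon$ for every response trajectory.*

*(iii) If the $\tilde R_j$ are rational, some response trajectory has $C(\sigma)=-1$ if and only if $D(\delta)=0$ for some $\delta$. For arbitrary $\tilde R_j$, the same equivalence holds among trajectories for which $y(t+\sigma)+\lambda x(t)$ is bounded.*

The proof rests on the next theorem, which is proved in Section 3.5. A *trigonometric sum* is a finite linear combination of exponentials with real frequencies, in one or several variables.

**Theorem 2.** *Let $u$ be a real solution on $\mathbb R$, with $\dot u$ bounded, of*

$$\ddot u+c\dot u+\beta\sin(u+\vartheta_0)=f\sin(\omega t+\vartheta)+\sum_jk_j\sin\big(R_ju(t-\tau_j)+\vartheta_j\big),\tag{6}$$

*where the phases are arbitrary real numbers. Suppose that $u$ also satisfies*

$$b\dot u(t)=g_*(t)+\sum_sG_s\big(t,u(t-s)\big),\qquad G_s(t,z)=G_s^1(z)+G_s^2(z+\nu_0t).\tag{7}$$

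*Here $s$ runs over finitely many real numbers, $b,\nu_0\in\mathbb R$, and $g_*,G_s^1,G_s^2$ are real trigonometric sums, the last two without constant terms. If $b\ne0$, assume that $G_0$ is not $\pm2b\sqrt\beta\cos\frac{z+\vartheta_0}2$.*

*If the hull of $\dot u$ has positive entropy, then $b=0$, $g_*=0$ and all $G_s=0$.*

### 3.2 Derivation of the matching conditions

Part (i) of Theorem 1 follows by substitution. For the other parts, suppose that $C(\sigma)\to-1$ along a sequence of response trajectories, which may all be the same.

Regress $\dot y(t+\sigma)$ on $1$ and $\dot x(t)$. The residual has mean square $(1-C^2)\operatorname{Var}\dot y$. Since $\tilde c+K>0$, all responses obey a common eventual bound on $|\dot y|$. Since $\operatorname{Var}\dot x$ is bounded below, the regression coefficients are bounded. Passing to a subsequence, we get constants $\lambda_*\ge0$ and $\nu$ such that

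$$r(t)=\dot y(t+\sigma)+\lambda_*\dot x(t)-\nu$$

has mean square tending to zero.

Let $V_k$ be neighborhoods shrinking to $v^*$, visited with lower densities $p_k>0$. Choose from the sequence a response $y_k$ with $\langle r^2\rangle<p_k/k^3$. The time average of $\int_{t-k}^{t+k}r^2$ is then less than $2p_k/k^2$. Hence there are arbitrarily large times $t_k$ with

$$\dot x(t_k+\cdot)\in V_k,\qquad\int_{t_k-k}^{t_k+k}r^2\le2/k^2 .$$

Put $z_k=x(t_k)$, $\delta_k=y_k(t_k+\sigma)+\lambda_*z_k$ and $u(t)=\int_0^tv^*$. Locally uniformly in $t$,

$$x(t_k+t)=z_k+u(t)+o(1),\qquad y_k(t_k+\sigma+t)=\delta_k-\lambda_*x(t_k+t)+\nu t+o(1).$$

Pass to a subsequence along which the finitely many phases involving $t_k,z_k,\delta_k$ converge modulo $2\pi$. Then $u$ solves Eq.(6). Add $\lambda_*$ times Eq.(2) at time $t_k+t$ to Eq.(3) at time $t_k+\sigma+t$, and take the limit in the sense of distributions. The second derivatives cancel, and we obtain Eq.(7) with

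$$b=K-\lambda_*(\tilde c+K-c),$$

$$g_*(t)=\lim\big[\tilde g(t_k+\sigma+t)+\lambda_*g(t_k+t)\big]-(\tilde c+K)\nu,$$

$$G_s(t,z)=\lim\hat G_s(t,z+z_k),$$

where

$$\hat G_s(t,z)=\lim\tilde F_s\big(\delta_k-\lambda_*z+\nu(t-s)\big)+H_{s+\sigma}(z)+\lambda_*F_s(z).$$

All these limits are uniform. In particular, $G_s=0$ exactly when $\hat G_s=0$.

If $\lambda_*=0$, move the terms $\tilde F_s$ into $g_*$. The remaining $\hat G_s$ are odd in $z$, so the exception in Theorem 2 does not occur. That theorem gives $K=0$ and all $H_s=0$, contrary to our assumptions. Thus $\lambda_*>0$.

The exception would now require $b\neq0$ and $\hat G_0=\pm2b\sqrt\beta\cos(z/2)$. Only $\tilde F_0$ can supply a term that is even in $z$, so $\lambda_*=1/2$. Then $H_\sigma$ must contain $\frac12\beta\sin z$ to cancel $\lambda_*F_0$. This implies $\sigma>0$, hence $K=0$, hence $\tilde c\ne c$, which is the excluded case.

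Theorem 2 therefore gives $b=0$, $g_*=0$ and all $\hat G_s=0$. Since $\tilde\beta\ne0$, the identity $\hat G_0=0$ forces $\nu=0$. Then $g_*=0$ gives $\tilde g(\cdot+\sigma)+\lambda_*g=0$, so $\lambda_*=\lambda$. Together these say that $D(\delta_k)\to0$, which proves (ii).

If the $\tilde R_j$ are rational, the continuous function $D$ is periodic. If the angle error of a single response is bounded, the $\delta_k$ are bounded. In either case $D$ has a zero, which proves (iii). ∎

### 3.3 Linear coupling

In the setting of [1], the response shares $c,\beta,f,\omega$, the $R_j$ and the distinct delays $\tau_j$ with the drive. We allow any $m$ and put

$$\tau_0=0,\qquad R_0=1,\qquad k_0=\tilde k_0=-\beta .$$

The identity $\tilde k\sin R(\delta-z)+k\sin Rz\equiv0$ is equivalent to $\tilde k=ke^{iR\delta}$. So for $U=-K(\dot x+\dot y)$, the condition $D(\delta)=0$ becomes

$$\tilde\phi-\phi\equiv\pi\pmod{2\pi},\qquad\tilde k_j=k_je^{iR_j\delta}\quad(0\le j\le m).\tag{8}$$

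The case $\delta=0$ is the condition of [1]. For integer $R_j$, Theorem 1 shows that it is also necessary. For other $R_j$ there can be more regimes. With $R_1=R_2=0.005$, as in [1], the offset $\delta=200\pi$ gives anti-synchronization with reversed gains $\tilde k_j=-k_j$.

We next quantify the effect of mismatch, again allowing all response parameters to be arbitrary. Put

$$D_1=\|\tilde g+g\|+\inf_\delta\sum_s\|\tilde F_s(\delta-\cdot)+F_s\| .$$

**Theorem 3.** *Let $x$ be chaotic and $U=-K(\dot x+\dot y)$. For all sufficiently large $K$ and every response trajectory,*

$$\frac{\varepsilon_0D_1^2}{K^2}\le1+C(0)\le\frac{A}{K^2}.\tag{9}$$

*The constants are independent of $K$, and $\varepsilon_0>0$ depends only on the drive and on $\tilde\omega,\tilde R_j,\tilde\tau_j$.*

*Proof.* With $a=\tilde c+K$, the error $\Delta=x+y$ satisfies

$$\ddot\Delta+a\dot\Delta=(\tilde c-c)\dot x+g+\tilde g+\sum_s\Big[F_s\big(x(t-s)\big)+\tilde F_s\big(\Delta(t-s)-x(t-s)\big)\Big].\tag{10}$$

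The right side is eventually bounded independently of $K$ and $y$. Hence $\dot\Delta=O(1/K)$ for large $t$. Write the regression $\dot\Delta=\chi\dot x+\nu+r$. Then $\langle r^2\rangle=O(K^{-2})$, $C\to-1$ and $1-C^2=\langle r^2\rangle/\operatorname{Var}\dot y$. Thus

$$1+C=\frac{\langle r^2\rangle}{2\operatorname{Var}\dot x}\big(1+O(1/K)\big),\tag{11}$$

which gives the upper bound.

For $v\in C(\mathbb R)$ let $u_v(t)=\int_0^tv$. Consider the following functions on $[0,1]$, each listed once:

- $1$ and $v$;
- the sine and cosine of $\omega t$ and $\tilde\omega t$;
- the sine and cosine of $\Omega u_v(t-s)$, for each frequency $\Omega>0$ occurring in $F_s$ or $\tilde F_s$.

For $v=v^*$ they are linearly independent. Indeed, they are analytic on $\mathbb R$ by Step 2 below, and Theorem 2 applies because only the frequency 1 occurs at $s=0$. By continuity there are $\varepsilon_1>0$ and a neighborhood $V$ of $v^*$ with the following property. For $v\in V$, every linear combination $E$ of these functions satisfies

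$$\max_{0\le t\le1}\Big|\int_0^tE\Big|\ge\varepsilon_1\cdot(\text{sum of the moduli of its coefficients}).$$

Take a large $t_0$ with $v=\dot x(t_0+\cdot)\in V$. In Eq.(10) on $[t_0,t_0+1]$, replace $\Delta(t-s)$ by $\Delta(t_0)$, at a cost $O(1/K)$. Move $a(\chi\dot x+\nu)$ to the right side. That side is now a combination $E$ whose coefficient sum is at least $D_1$, and $E=\ddot\Delta+ar+O(1/K)$. Integration gives

$$\varepsilon_1D_1\le a\,\|r\|_{L^2(t_0,t_0+1)}+O(1/K).$$

These $t_0$ have lower density $p>0$. Hence $a^2\langle r^2\rangle\ge p\varepsilon_1^2D_1^2/4$ for large $K$, and Eq.(11) gives the lower bound. ∎

### 3.4 Nonlinear coupling

Return to the setting of Eq.(8), but take $U=\kappa\sin(Sx(t-\rho))$ with $\kappa\ne0$. In Eq.(5), this term can be cancelled only by terms of the same frequency and delay. So $D(\delta)=0$ holds exactly when, for some $j\in\{0,\dots,m\}$,

$$\begin{gathered}\sigma=\rho-\tau_j,\qquad S=R_j,\qquad\omega\sigma+\tilde\phi-\phi\equiv\pi\pmod{2\pi},\\ \tilde k_j=(k_j+\kappa)e^{iR_j\delta},\qquad\tilde k_n=k_ne^{iR_n\delta}\quad(0\le n\le m,\ n\ne j).\end{gathered}\tag{12}$$

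If no $j$ satisfies the first two equalities, then $\inf D>0$, whether or not the frequencies are rational. Thus **at most $m+1$ lags are possible**.

In the notation of [1] we have $m=2$, $S=R_1$, $\rho=\tau_3$, $\kappa=k_5$, $\tilde k_1=k_3$ and $\tilde k_2=k_4$. Eq.(12) gives exactly three families.

| Lag $\sigma$ | Frequency | Offset $\delta$ | Gains |
|---|---|---|---|
| $\tau_3-\tau_1$ | any | $2\pi\mathbb Z$ | $k_3=(k_1+k_5)e^{iR_1\delta}$, $k_4=k_2e^{iR_2\delta}$ |
| $\tau_3-\tau_2$ | $R_1=R_2$ | $2\pi\mathbb Z$ | $k_3=k_1e^{iR_1\delta}$, $k_4=(k_2+k_5)e^{iR_2\delta}$ |
| $\tau_3$ | $R_1=1$ | $\pi+2\pi\mathbb Z$ | $k_5=2\beta$, $k_3=-k_1$, $k_4=k_2e^{iR_2\delta}$ |

The first two rows with $\sigma=\delta=0$ are the two nonlinear regimes of [1]. The second needs the condition $R_1=R_2$, which is not stated there. The third family does not appear in [1]; in it the coupling reverses the sign of the electrical torque.

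### 3.5 Proof of Theorem 2

If $b=0$ and all $G_s=0$, then $g_*=0$ as well. So assume that $b\ne0$ or that some $G_s\ne0$. We show that the hull $X$ of $\dot u$ has zero entropy. The use of analytic parametrizations and Bernstein-type inequalities to bound entropy goes back to Yomdin [9].

Put $\tau=\max\tau_j$, and let $A$ denote constants that may change from line to line. The *degree* of a trigonometric sum is its largest frequency $\Omega$ in $z$, taken as 0 for the zero sum. Its *leading coefficients* are those of $e^{\pm i\Omega z}$.

**Step 1. An auxiliary sum.** For $b\ne0$ put

$$W=G_0\,\partial_zG_0+b^2\beta\sin(z+\vartheta_0).$$

We claim that $W$ has larger degree than $G_0$, and that its leading coefficients are products of nonzero entire periodic functions of $t$, constants included.

Write $G_0=\sum\alpha_\Omega(t)e^{i\Omega z}$, of degree $\Omega_0$. Each $\alpha_\Omega$ is entire and periodic. If $\Omega_0\ne1/2$, then $W$ has degree $\max(2\Omega_0,1)$ and the claim follows. It also follows if $\Omega_0=1/2$ and the frequency 1 does not cancel in $W$.

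If it cancels, then $\alpha_{1/2}^2=b^2\beta e^{i\vartheta_0}$, so the top harmonic of $G_0$ is the excluded function. Hence $G_0$ has a next frequency $\Omega_1>0$. Then $W$ has degree $1/2+\Omega_1$, with leading coefficient proportional to $\alpha_{1/2}\alpha_{\Omega_1}$. The claim is proved.

**Step 2. Analyticity in time** (compare Nussbaum [10]). Let $w$ solve Eq.(6) on $\mathbb R$ with any real phases and with $\dot w$ bounded. Then $|\dot w|\le(\beta+f+\sum|k_j|)/c$. Collect $1,\dot w,e^{\pm i\omega t},e^{\pm iw},e^{\pm iR_jw}$ in a vector $Y$.

Each component of $\dot Y$ is a linear combination of products of two components of $Y$, taken at times $t$ or $t-\tau_j$. Hence $M_n=\sup_t|Y^{(n)}|/n!$ satisfies

$$(n+1)M_{n+1}\le A\sum_{k=0}^nM_kM_{n-k}.$$

By induction $M_n\le M_0(AM_0)^n$. So $\dot w$ is holomorphic and bounded in a strip $|\operatorname{Im}t|<\eta_0$, with constants independent of $w$ and of the phases.

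The same induction applies on $[0,\infty)$ to a real forward solution that is holomorphic and bounded in a complex neighborhood of $[0,\tau]$. Such a solution is real analytic by the method of steps. Cauchy's estimates control its derivatives on $[0,\tau]$, and the recursion controls them for $t\ge\tau$. Thus $\dot w$ is holomorphic and bounded in a half-strip. The width and the bound depend only on Eq.(6), the initial neighborhood and the bound there.

**Step 3. Phases and base point.** Absorbing $u(0)$ into the phases, assume $u(0)=0$. Let $\gamma=(\gamma_1,\dots,\gamma_N)$ be a basis of the group generated by all frequencies in Eqs.(6,7). From now on, all trigonometric sums have frequencies in this group.

For $\theta=(\theta',\theta'')\in\mathbb C^{2N}$ and a sum $P(t,z_0,\dots,z_n)$, define $P^\theta$ by multiplying the coefficient of

$$\exp i\Big[(q\cdot\gamma)t+\sum_l(q_l\cdot\gamma)z_l\Big]\quad\text{by}\quad\exp i\Big[q\cdot\theta'+\sum_lq_l\cdot\theta''\Big],$$

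where $q,q_l\in\mathbb Z^N$. This operation respects sums, products and derivatives. It also preserves the properties found in Step 1.

Let $\hat X\subset\mathbb T^{2N}\times X$ be the closure of the orbit $\big((\gamma t,\gamma u(t)),\dot u(t+\cdot)\big)$, $t\in\mathbb R$. By continuity, if $u$ satisfies an equation such as (6) or (7) and $(\theta,v)\in\hat X$, then $u_v=\int_0^tv$ satisfies the same equation with every sum $P$ replaced by $P^\theta$.

Let $\mu$ be any ergodic measure of the unit shift on $X$. By the variational principle it suffices to prove $h_\mu=0$. Lift $\mu$ to an ergodic measure $\hat\mu$ on $\hat X$, and choose a point $(\theta,v)$ of its support whose orbit is dense in that support.

Replace $u$ by $u_v$, replace the equations by their $\theta$-versions, and translate the torus by $-\theta$. We may then assume that the support of $\hat\mu$ lies in the orbit closure $\hat X$ of $(0,\dot u)$, and that every neighborhood of this point has positive measure.

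**Step 4. A relation without derivatives.** There are a nonzero trigonometric sum $P$ and numbers $0=h_0<\dots<h_n$ such that

$$P\big(t,u(t+h_0),\dots,u(t+h_n)\big)\equiv0.\tag{13}$$

If $b=0$, this is Eq.(7) after a shift of time. If $b\ne0$, differentiate Eq.(7), eliminate $\ddot u$ with Eq.(6), and eliminate every value of $\dot u$ with Eq.(7). We check that the resulting sum is nonzero, writing $z_s$ for $u(t-s)$.

- If $G_s\ne0$ for some $s\ne0$, take such an $s$ with $|s|$ maximal. The only term involving both $z_s$ and $z_{2s}$ is a nonzero multiple of $\partial_zG_s(t,z_s)\,G_s(t-s,z_{2s})$, which cannot cancel.
- Otherwise, the part depending on $z_0$ is a nonzero multiple of $W+b\,\partial_tG_0+g_*\partial_zG_0+bc\,G_0$. This is nonzero by Step 1.

Choose a relation (13) with $n$ minimal. Suppose that all derivatives $\partial_{z_0}^kP$ vanished along $u$. Then Eq.(13) would hold for arbitrary $z_0$, and a nonzero coefficient of some $e^{i\Omega z_0}$ would be a relation in fewer variables. For $n=0$ it would be a nonzero function of $t$ that vanishes identically. Both are impossible. Replacing $P$ by a suitable derivative, we may therefore assume

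$$a_0\not\equiv0,\qquad\text{where}\quad a_l(t)=\partial_{z_l}P\big(t,u(t+h_0),\dots,u(t+h_n)\big).$$

**Step 5. Finite-dimensional families of solutions.** Fix $L$ larger than $\tau+h_n+2\max|s|$. Choose a rectangle $Q=(t_-,t_+)\times(-\eta_1,\eta_1)$ in the complex time plane, with $[0,L]\subset Q$ and $\eta_1<\eta_0$, such that $a_0$ has no zero on $\partial Q$.

Let $\mathcal H$ be the real Hilbert space of holomorphic functions in the Sobolev space $H^2(Q)$ that are real on the real axis. The space $H^2(Q)$ is an algebra and embeds compactly in $H^1(Q)$.

For $(\theta,w)\in\mathbb R^{2N}\times\mathcal H$, let $\Phi(\theta,w)$ consist of the residuals of the $\theta$-versions of Eqs.(6), (7) and (13). Take each on the subrectangle where all its arguments lie in $Q$. Measure the first two in $L^2$ and the third in $H^2$. Then $\Phi$ is a real analytic map into a Hilbert space, and $\Phi(0,u)=0$.

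We claim that $d\Phi(0,u)$ has finite-dimensional kernel and closed range. Since $\theta$ is finite-dimensional, it is enough to show that $\xi_k\rightharpoonup0$ in $\mathcal H$ and $\partial_w\Phi(0,u)\,\xi_k\to0$ imply $\xi_k\to0$.

Weak convergence gives $\xi_k\to0$ in $H^1(Q)$, and $\ddot\xi_k\to0$ uniformly on compact subsets of $Q$. The linearization of Eq.(6) then gives $\ddot\xi_k\to0$ in $L^2$ on the part of $Q$ with $\operatorname{Re}t>t_-+\tau$. The linearization of Eq.(13), differentiated twice, gives

$$\sum_la_l(t)\,\ddot\xi_k(t+h_l)\to0\quad\text{in }L^2\big(Q\cap\{\operatorname{Re}t<t_+-h_n\}\big).$$

Suppose that $\ddot\xi_k\to0$ in $L^2$ on $Q\cap\{\operatorname{Re}t>t'\}$, where $t'\le t_-+\tau$. The last limit shows that $a_0\ddot\xi_k\to0$ in $L^2$ on $Q\cap\{t'-h_1<\operatorname{Re}t<t'\}$; for $n=0$ read $h_1=\infty$. Outside a compact subset of $Q$, $|a_0|$ is bounded below, and on that subset the convergence is uniform. So $t'$ can be replaced by $t'-h_1$. Finitely many steps cover $Q$ and prove the claim.

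Let $\Pi$ be the orthogonal projection onto the range of $d\Phi(0,u)$. By the analytic implicit function theorem, $\{\Pi\Phi=0\}$ is a finite-dimensional real analytic manifold near $(0,u)$. The set $Z=\{\Phi=0\}$ is cut out of it by the analytic equation $\|\Phi\|^2=0$.

The uniformization theorem [11, Theorem 0.1] states that a closed subanalytic set, in particular a closed real analytic set, is the image of a real analytic manifold under a proper real analytic map. Hence a neighborhood of $(0,u)$ in $Z$ is covered by the images of $[-1,1]^d$ under finitely many maps

$$\zeta\mapsto(\theta_\zeta,w_\zeta).$$

By taking small charts and rescaling, we arrange that each map is holomorphic near the polydisc $\max|\zeta_i|\le3$ and sends real points into $Z$. We can also keep its values as close to $(0,u)$ as we wish. By the identity theorem, $\Phi=0$ for complex $\zeta$ too.

By Step 2 and Vitali's theorem, $(\theta,v)\mapsto(\theta,u_v|_Q)$ is continuous on $\hat X$. By Step 3 its values lie in $Z$. So these families cover a neighborhood of $(0,\dot u)$ in $\hat X$.

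**Step 6. Complex solutions grow at most exponentially.** Fix a line $\operatorname{Im}t=\eta$ with $0<\eta<\eta_1$. Take it inside the half-strip that Step 2 provides for all points of $Z$ within distance 1 of $(0,u)$. Require also that the leading coefficients of the nonzero $G_s$, and of $W$ if $b\ne0$, are bounded away from zero on it. By periodicity, this last requirement excludes only countably many $\eta$.

Shrink the families so that the lower bounds persist for all $\theta_\zeta$. Each of these sums $G$, of degree $\Omega$, then satisfies on the line

$$|G(t,z)|\ge A^{-1}e^{\Omega|\operatorname{Im}z|}\quad\text{for }|\operatorname{Im}z|\ge A.\tag{14}$$

Drop the superscript $\theta_\zeta$ and write $w(t)$ for $w_\zeta(t+i\eta)$. Continue $w$ forward by Eq.(6), using the method of steps. As long as it exists, it is analytic in $t$, so Eq.(7) continues to hold. Put

$$M(t)=1+\max_{0\le t'\le t}|\operatorname{Im}w(t')|.$$

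On $[0,L]$, both $w$ and $\dot w$ are bounded uniformly in $\zeta$. Since $c>0$, Eq.(6) gives $|\dot w(t)|\le e^{AM(t)}$. Let $\ell>0$ be the smallest gap between distinct time arguments in Eqs.(6,7). We claim that, for $t\ge L$,

$$|\operatorname{Im}w(t)|\le A\,M(t-\ell).\tag{15}$$

Suppose first that $b=0$, or that $G_s\ne0$ for some $s<0$. Take the smallest $s$ with $G_s\ne0$. In Eq.(7) at time $t+s$, every term other than $G_s(t+s,w(t))$ is bounded by $e^{AM(t-\ell)}$. Eq.(14) gives Eq.(15).

In the remaining case, Eq.(7) reads $b\dot w=G_0(t,w)+B(t)$, with $|B|,|\dot B|\le e^{AM(t-\ell)}$. Differentiating and comparing with Eq.(6) gives

$$W(t,w)=-b\,\partial_tG_0-B\,\partial_zG_0-bc\,G_0+O\big(e^{AM(t-\ell)}\big).$$

The right side is at most $e^{AM(t-\ell)}e^{\Omega_0|\operatorname{Im}w|}$. The degree of $W$ exceeds $\Omega_0$, so Eq.(14) again gives Eq.(15).

The bound (15) keeps $\operatorname{Im}w$, and hence $\dot w$ and $w$, finite on bounded intervals. The solution therefore exists for all $t\ge0$ and depends holomorphically on $\zeta$. Iterating Eq.(15) gives $M(t)\le Ae^{At}$ throughout the polydisc. The Borel–Carathéodory inequality, applied on complex lines through $\zeta=0$, yields

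$$|w_\zeta(t+i\eta)-w_0(t+i\eta)|\le Ae^{At}\quad\text{for }\max|\zeta_i|\le2.\tag{16}$$

**Step 7. Real solutions separate at most polynomially.** For real $\zeta$, the velocity is bounded on the line by Step 2. The left side of Eq.(16) is then at most $A(1+t)$.

Fix $t\ge0$, a point $\zeta\in[-1,1]^d$ and a coordinate vector $e_i$, and put

$$\psi(z)=w_{\zeta+ze_i}(t+i\eta)-w_0(t+i\eta).$$

This function is bounded by $Ae^{At}$ on the unit disc and by $A(1+t)$ on its real diameter. In either half-disc, the harmonic measure of the semicircle at a point $z$ with $|z|\le1/2$ is at most $A|z|$. The two-constants theorem gives

$$|\psi(z)|\le A(1+t)e^{At|z|}\qquad(|z|\le1/2).$$

Cauchy's estimate on the circle $|z|=1/(2+2t)$ now gives

$$|\partial_{\zeta_i}w_\zeta(t+i\eta)|\le A(1+t)^2\quad\text{for }\zeta\in[-1,1]^d.\tag{17}$$

On $X$ use the distance $\max_{0\le t\le1}\big|\int_0^t(v-\bar v)(t'+i\eta)\,dt'\big|$. By Step 2 and Vitali's theorem it is a continuous metric on a compact space, so it defines the topology of $X$.

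By Step 5, the real families cover a subset of $X$ of positive $\mu$-measure. By Eq.(17), this subset is covered by $O\big((n^2/\varepsilon)^d\big)$ sets whose diameters stay below $\varepsilon$ during $n$ unit shifts.

Katok's entropy formula [12, Theorem 1.1] states that, for an ergodic measure, $h_\mu$ is the limit as $\varepsilon\to0$ of the exponential growth rate in $n$ of the least number of $(n,\varepsilon)$-balls covering a set of measure at least $\alpha$, for any fixed $\alpha\in(0,1)$. Hence $h_\mu=0$. ∎

## 4 Results and Discussions

**Chaotic drives exist.** Take first all $k_j=0$, and let $c,f$ be small, in a fixed ratio satisfying

$$\frac fc>\frac{4\sqrt\beta}{\pi}\cosh\frac{\pi\omega}{2\sqrt\beta}.$$

Melnikov's method and the Smale–Birkhoff theorem give a compact hyperbolic set of positive entropy on the phase cylinder [13, Sections 4.5 and 5.3]. Along each of its orbits $\bar x$, the operator $\xi\mapsto\ddot\xi+c\dot\xi+\beta\xi\cos\bar x$ has a uniformly bounded inverse from bounded continuous functions to bounded $C^1$ functions.

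Now fix rational $R_j$ and any delays. For small $k_j$, the contraction principle gives a solution of Eq.(2) within $O(\sum|k_j|)$ of each $\bar x$ in the $C^1$ norm. At a fixed forcing phase, the signal $\dot{\bar x}$ determines $\sin\bar x$ and its derivative, and hence the orbit on the cylinder. So exponentially many of these signals are separated, and they remain so after the perturbation.

The bounded velocities of solutions of Eq.(2) on $\mathbb R$, over all $\phi$, thus form a compact shift-invariant set of positive entropy. A generic point of an ergodic measure of positive entropy on it is the velocity of a chaotic trajectory. A shift of time restores the prescribed $\phi$.

**Chaos cannot be omitted.** The operator $d^2/dt^2+c\,d/dt$ has a compact inverse on functions with $x(t+\pi/\omega)=-x(t)$. The remaining terms of Eq.(2) are bounded and preserve this symmetry. By Schauder's theorem, Eq.(2) therefore has a nonconstant $2\pi/\omega$-periodic solution for all parameter values.

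Let the response be a linearly coupled copy of the drive, with opposite forcing and with one active delay increased by $2\pi/\omega$. For this periodic solution, $y=-x$ gives $C(0)=-1$, although $\inf D>0$. So the necessary conditions do not extend to all non-chaotic motions.

**The examples of [1].** The two nonlinear examples there use $\tau_1=0.1$, $\tau_2=0.2$ and $\tau_3=0.3$. Zero is not among the lags allowed by Eq.(12). Hence, for a chaotic drive, $C(0)$ stays a fixed distance from $-1$ whatever the initial state of the response. The exact regimes of these examples have lags $0.2$ and $0.1$ respectively, with the forcing phase given by Eq.(12). We have not determined whether the drive is chaotic at those parameter values.

For linear coupling, Eq.(9) shows that a large gain brings $C(0)$ close to $-1$ for every response. A high correlation at one large gain is therefore not evidence of an exact regime. If $D_1>0$, the quantity $K^2(1+C(0))$ stays between two positive constants, so the exponent 2 cannot be improved.

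## 5 Conclusions

For a chaotic SMIB drive with multiple delays, perfect anti-synchronization along one trajectory forces the two systems to match term by term. The resulting conditions are necessary and sufficient, and Eqs.(8,12) list all regimes for the couplings of [1]. For irrational response frequencies and unbounded angle error, we obtain the necessary condition in the form $\inf D=0$.

The theorems do not decide which regimes are attracting. They do show that every perfect chaotic anti-synchronization regime, stable or not, must meet these conditions, and they give the exact order of the correlation lost under strong linear coupling when the systems are mismatched.
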